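\documentclass[11pt]{article}
\usepackage[textwidth=480pt,textheight=660pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bubble}{{\sf B}}

\title{Thin paths and high-dimensional near-critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nearest-neighbour and spread-out percolation on $\Z^d$ with $d>6$, assuming that the critical two-point function is of order $|x|^{-(d-2)}$. We give a short proof of the estimate
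\[
\P_{p_c-\eps}(0\conn x)\le \frac{C}{|x|^{d-2}}\,e^{-c\eps^{1/2}|x|}
\]
of Hutchcroft, Michta and Slade. The proof uses only the Harris and BK inequalities, Russo's formula, and the Aizenman--Newman bound on the susceptibility. Earlier proofs in this generality rest on a regularity theory for clusters. We ask for regularity of just one open path, and obtain it from a single moment estimate.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Above six dimensions, percolation near its critical point is expected to exhibit mean-field behaviour. Aizenman and Newman \cite{AN84} showed that the susceptibility diverges like $(p_c-p)^{-1}$ whenever the triangle condition holds, and Hara and Slade \cite{HS90} verified that condition using the lace expansion. The expansion was later used to show that the correlation length is of order $(p_c-p)^{-1/2}$ \cite{Hara90} and that the critical two-point function is of order $|x|^{-(d-2)}$ \cite{HHS03,Hara08,FH17}.

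Hutchcroft, Michta and Slade \cite{HMS23} proved an upper bound on the subcritical two-point function which displays the power law and the exponential decay together. It is the basis of their analysis of percolation on the torus. Their proof combines the one-arm estimate of Kozma and Nachmias \cite{KN11}, the half-space estimates of Chatterjee and Hanson \cite{CH20}, and the OSSS inequality. Duminil-Copin and Panis \cite{DP24} gave another approach for sufficiently spread-out models.

The shortest proof known to us without a small parameter is due to Panis and Schapira \cite{PS26}. They partially reverse the Simon--Lieb inequality, and make the reversal effective by means of \emph{regular points}. These are boundary points near which the cluster is not too dense; they were introduced in \cite{KN11} and simplified in \cite{ASS25}. The purpose of this paper is to prove the bound of \cite{HMS23} without any regularity theory for clusters.

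\subsection{The models}

Fix integers $d>6$ and $L\ge1$. The bonds are the pairs $\{x,y\}\subset\Z^d$ with $0<\|x-y\|_1\le L$, so $L=1$ is the nearest-neighbour model. Under $\P_p$, bonds are open independently with probability $p$. We write $p_c$ for the critical value, $\tau_p(x)=\P_p(0\conn x)$ for the two-point function, and $\chi(p)=\sum_x\tau_p(x)$ for the susceptibility.

\medskip\noindent\textbf{Notation:}
We set $|x|=\|x\|_\infty$, $\jb{x}=\max\{|x|,1\}$, $\Lambda_n=\{x\in\Z^d:|x|\le n\}$ and $\partial\Lambda_n=\{x\in\Z^d:|x|=n\}$. The first unit vector is $e_1$. All paths are self-avoiding. The probability that $0$ and $x$ are joined by an open path inside $\Lambda_n$ is $\tau^n_p(x)$. The symbols $c,C$ denote positive constants depending only on $d$ and $L$, whose values may change. We write $f\preceq g$ for $f\le Cg$, and $f\asymp g$ for $f\preceq g\preceq f$.

\medskip
As in \cite{HMS23}, our hypothesis is
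\begin{equation}\label{T}\tag{T}
\tau_{p_c}(x)\asymp\jb{x}^{-(d-2)}.
\end{equation}
It is known for $L=1$ when $d\ge11$ \cite{Hara08,FH17}, and for large $L$ when $d>6$ \cite{HHS03}.

\subsection{Results}

\textbf{The two-point function.} Our main result is a new proof of \cite[Theorem~1.1]{HMS23}.

\begin{theorem}\label{thm:2pt}
Let $d>6$ and assume \eqref{T}. There are $c,C>0$ such that, for all $p\in(0,p_c]$ and $x\in\Z^d$,
\begin{equation}
\tau_p(x)\le\frac{C}{\jb{x}^{d-2}}\exp\bigl[-c(p_c-p)^{1/2}\jb{x}\bigr].
\end{equation}
\end{theorem}

\noindent\textbf{The one-arm probability.} A small addition to the argument also gives \cite[Theorem~1.2]{HMS23}, which was proved independently in \cite{CHS23}.

\begin{theorem}\label{thm:arm}
Let $d>6$ and assume \eqref{T}. There are $c,C>0$ such that, for all $p\in[p_c/2,p_c]$ and $n\ge1$,
\begin{equation}
\frac{c}{n^2}e^{-C(p_c-p)^{1/2}n}\le\P_p(0\conn\partial\Lambda_n)\le\frac{C}{n^2}e^{-c(p_c-p)^{1/2}n}.
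\end{equation}
\end{theorem}

Like \cite{HMS23}, we take the critical case of the upper bound in Theorem~\ref{thm:arm} from \cite{KN11}. That result plays no part in the proof of Theorem~\ref{thm:2pt}. We do not revisit the applications to the torus.

\subsection{About the proof}

\begin{itemize}
\item In Section~\ref{sec:main} we reduce Theorem~\ref{thm:2pt} to one estimate. Let $R$ be the first scale at which the origin is connected, within a box, to at most $\frac12$ of a boundary point on average. The estimate says that up to distance $R$, every slab of width of order $(p_c-p)^{-1/2}$ carries a fixed fraction of the susceptibility. There is room for only boundedly many such slabs, so $R\preceq(p_c-p)^{-1/2}$. The finite-size criterion of \cite{Hamm57,DT16} then gives the theorem. The plan of bounding $R$ through the susceptibility is that of \cite{DP24,PS26}.

\item In Section~\ref{sec:thin} we prove the slab estimate by extending connections from the origin to the boundary of a box. The extension has to avoid the cluster of the origin. In \cite{PS26} this is arranged by defining regular and escapable points, invoking Aizenman's estimate on cluster volumes \cite{Aize97}, and proving that boundary points are regular on average. We replace these steps by a condition on one open path, which we call \emph{thinness}. A path, unlike a cluster, can be cut at successive visits to a box into a chain of disjoint connections. The BK inequality therefore bounds the moments of the number of visits directly, with no localisation or resampling. The rest of the cluster is needed only in expectation, and is handled by the Harris inequality.

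\item In Section~\ref{sec:arm}, which is not needed for Theorem~\ref{thm:2pt}, we prove Theorem~\ref{thm:arm}.
\end{itemize}

The new step is the use of thin paths in Lemmas~\ref{lem:thin} and~\ref{lem:avoid}. Several other ideas are borrowed, though we prove them here. The comparison in Lemma~\ref{lem:r} appears in \cite[Section~4]{HMS23}. Conditioning on a cluster and subtracting a diagram goes back to \cite{AN84}. Lemma~\ref{lem:join} is the marking argument of \cite[Theorem~1.2]{PS26}, with the marked bond replaced by a straight segment of the kind used in \cite{KN11,ASS25}. The results of \cite{PS26} apply to arbitrary sets, whereas we treat only boxes.

\section{Near-critical decay: Proof of Theorem~\ref{thm:2pt}}\label{sec:main}

From now on we assume \eqref{T}. Unless stated otherwise, $p\in[p_c/2,p_c)$ and $\eps=p_c-p$, and we omit $p$ from the notation. The Harris and BK inequalities and Russo's formula can be found in \cite[Chapter~2]{Grim99}.

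\subsection{Preliminaries}

Let $\bubble=\tau_{p_c}*\tau_{p_c}$ and $M_s=\sup_y\sum_{x\in y+\Lambda_s}\tau(x)$. Summation of \eqref{T} gives
\begin{equation}\label{e:sums}
\bubble(x)\preceq\jb{x}^{-(d-4)},\qquad 1\le M_s\preceq s^2\quad(s\ge1).
\end{equation}
Since $d>6$, it follows that $\sum_x\tau_{p_c}(x)\bubble(x)<\infty$. This is the triangle condition. The theorem of Aizenman and Newman \cite{AN84} (see also \cite{Hutc22}) states that under this condition
\begin{equation}\label{e:AN}
\chi(p)\preceq (p_c-p)^{-1}\qquad(p<p_c).
\end{equation}
We first check that a fixed fraction of $\chi$ comes from distances of order $\eps^{-1/2}$.

\begin{lemma}\label{lem:r}
There is an integer $r=r(p)\asymp\eps^{-1/2}$ such that $\tau(x)\succeq\jb{x}^{-(d-2)}$ on $\Lambda_{2r}$. Consequently, the set $X=\{x\in\Lambda_{2r}:x_1\ge r\}$ satisfies
\begin{equation}\label{e:X}
\sum_{x\in X}\tau(x)\succeq r^2\succeq\chi .
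\end{equation}
\end{lemma}

\begin{proof}
The open pivotal bonds for a connection from $0$ to $x$ all lie on one open path, and every vertex $y$ of that path satisfies $\{0\conn y\}\circ\{y\conn x\}$. By Russo's formula and the BK inequality, $\frac{d}{dq}\tau^N_q(x)\le q^{-1}\bubble(x)$ for $0<q\le p_c$. We integrate over $[p,p_c]$ and let $N\to\infty$ to obtain
\[
\tau(x)\ge\tau_{p_c}(x)-C\eps\bubble(x)\ge\bigl(c-C\eps\jb{x}^2\bigr)\jb{x}^{-(d-2)}.
\]
So we may take $r=\lfloor\delta\eps^{-1/2}\rfloor$ for a small constant $\delta$, provided this integer is positive. If it is not, we take $r=1$ and use $\tau(x)\ge(p_c/2)^{2d}$ on $\Lambda_2$. Finally, \eqref{e:X} follows from $|X|\succeq r^d$ and \eqref{e:AN}.
\end{proof}

\subsection{The sharp length}

\begin{defn}
For $n\ge0$, let $S_n=\{u\in\Z^d:n-L<|u|\le n\}$ and
\[
\varphi(n)=\sum_{u\in S_n}\tau^n(u).
\]
The \emph{sharp length} is $R=\inf\{n\ge0:\varphi(n)\le\frac12\}$. Since $\varphi(0)=1$, we have $R\ge1$.
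\end{defn}

Let $Y\subset\Z^d\setminus\Lambda_n$, and cut an open path from $0$ to $Y$ at the last vertex before it first leaves $\Lambda_n$. This vertex lies in $S_n$, so the BK inequality gives the Simon--Lieb inequality
\begin{equation}\label{e:SL}
\P(0\conn Y)\le\sum_{u\in S_n}\tau^n(u)\,\P(u\conn Y).
\end{equation}

The following slab estimate is proved in Section~\ref{sec:thin}.

\begin{prop}\label{prop:slab}
There is an integer $\ell$, depending only on $d$ and $L$, such that for $0\le n<R$,
\begin{equation}\label{e:slab}
\sum_{x:\;r<x_1-n\le 2r+\ell L}\tau(x)\succeq\chi\,\varphi(n).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:2pt} given Proposition~\ref{prop:slab}]
We sum \eqref{e:slab} over $0\le n<R$. Each $x$ is counted at most $r+\ell L$ times and each $\varphi(n)$ exceeds $\frac12$, so $R\chi\preceq(r+\ell L)\chi$. Thus $R$ is finite, and
\begin{equation}\label{e:R}
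R\preceq\eps^{-1/2}.
\end{equation}
By \eqref{e:SL} and translation invariance, $\P(y\conn Y)\le\frac12\max_{u\in y+\Lambda_R}\P(u\conn Y)$ whenever $Y$ is disjoint from $y+\Lambda_R$. If $Y\subset\{x:|x|\ge n\}$, we can apply this $\lfloor n/(2R)\rfloor$ times in succession, starting from $y=0$. With \eqref{e:R}, the result is
\begin{equation}\label{e:iterate}
\P_p(0\conn Y)\preceq e^{-c\eps^{1/2}n}\max_{|y|\le n/2}\P_{p_c}(y\conn Y).
\end{equation}
For $x\ne0$ we take $Y=\{x\}$ and $n=|x|$. The maximum is then $O(|x|^{-(d-2)})$ by \eqref{T}. The case $x=0$ is trivial, so the theorem holds for $p\in[p_c/2,p_c)$. For $p=p_c$ it is \eqref{T}. For $p<p_c/2$ it follows from $\tau_p\le\tau_{p_c/2}$ after decreasing $c$.
\end{proof}

\section{Thin paths: Proof of Proposition~\ref{prop:slab}}\label{sec:thin}

\subsection{Reduction to three lemmas}

Let $n\ge0$ and $\ell\ge1$ be integers. Until $\ell$ is chosen, all constants are independent of it. Let $F_n=\{u\in\Lambda_n:u_1>n-L\}$ be the right face of $S_n$. For $u\in F_n$ we set
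\[
v=v(u)=u+\ell Le_1,\qquad\text{so that}\qquad n+\ell\le v_1\le n+\ell L.
\]

\begin{defn}
A path from $0$ to $u$ inside $\Lambda_n$ is \emph{thin} if, for every integer $s\ge\ell$, it has at most $s^{5/2}$ vertices in $v+\Lambda_s$. Let $A_u$ be the event that some thin path from $0$ to $u$ is open, and let
\[
G_{u,x}=A_u\cap\{v\conn x\}\cap\{0\nleftrightarrow x\}.
\]
\end{defn}

The exponent $\frac52$ lies strictly between $2$, the growth exponent of $M_s$, and $d-4$, the decay exponent of $\bubble$. The first of these inequalities gives Lemma~\ref{lem:thin} and the second gives Lemma~\ref{lem:avoid}.

\begin{lemma}\label{lem:thin}
If $n<R$ and $\ell\ge6d+4$, then
\begin{equation}\label{e:thin}
\sum_{u\in F_n}\P(A_u)\ge\Bigl(\frac1{2d}-\frac C\ell\Bigr)\varphi(n).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:avoid}
For every $u\in F_n$,
\begin{equation}
\sum_{x\in v+X}\P(G_{u,x})\ge\bigl(c-C\ell^{-1/2}\bigr)\,\chi\,\P(A_u).
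\end{equation}
\end{lemma}

\begin{lemma}\label{lem:join}
For every $x\in\Z^d$,
\begin{equation}
\tau(x)\ge p^\ell\sum_{u\in F_n}\P(G_{u,x}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:slab} given Lemmas~\ref{lem:thin}--\ref{lem:join}]
Fix $\ell\ge 6d+4$ so large that the brackets in Lemmas~\ref{lem:thin} and~\ref{lem:avoid} are positive. Every set $v(u)+X$ is contained in the slab in \eqref{e:slab}. Hence the left-hand side of \eqref{e:slab} is at least
\[
p^\ell\sum_{u\in F_n}\sum_{x\in v(u)+X}\P(G_{u,x})\succeq\chi\sum_{u\in F_n}\P(A_u)\succeq\chi\,\varphi(n).\qedhere
\]
\end{proof}

\subsection{Most connections have a thin path: Proof of Lemma~\ref{lem:thin}}

We begin with a crude comparison between points near the boundary and points on it. Let
\[
g(j)=\max_{z\in S_j}\tau^j(z).
\]

\begin{lemma}\label{lem:layer}
Let $s\ge1$ and $a>0$, and suppose that $g(j)\ge a$ for $0\le j\le\min\{n,s\}$. Then
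\[
\sum_{w:\;n-s\le|w|\le n}\tau^n(w)\le a^{-1}|\Lambda_s|\,\varphi(n).
\]
\end{lemma}

\begin{proof}
Given $w$ in the sum, let $j=n-|w|$ and choose $z\in S_j$ with $\tau^j(z)\ge a$. After applying a symmetry of the cube to $z$, we may assume that $|w+z|=|w|+|z|$, so that $w+z\in S_n$. Since $w+\Lambda_j\subset\Lambda_n$, the Harris inequality gives $\tau^n(w+z)\ge a\,\tau^n(w)$. Each point of $S_n$ arises as $w+z$ for at most $|\Lambda_s|$ points $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
For $u\in F_n$ and $s\ge\ell$, let $D_{u,s}$ be the event that some open path from $0$ to $u$ inside $\Lambda_n$ has more than $s^{5/2}$ vertices in $v+\Lambda_s$. By symmetry $\sum_{u\in F_n}\tau^n(u)\ge\varphi(n)/(2d)$, and hence
\begin{equation}\label{e:union}
\sum_{u\in F_n}\P(A_u)\ge\frac{\varphi(n)}{2d}-\sum_{s\ge\ell}\sum_{u\in F_n}\P(D_{u,s}).
\end{equation}
Let $k$ be an integer with $1\le k\le s^{5/2}$. On $D_{u,s}$, any $k$ of the vertices of the path in $v+\Lambda_s$, listed in order as $w^1,\dots,w^k$, satisfy
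\[
\{0\conn w^1\text{ in }\Lambda_n\}\circ\{w^1\conn w^2\}\circ\cdots\circ\{w^{k-1}\conn w^k\}.
\]
Since $\binom Nk\ge(N/k)^k$ for $N\ge k$, there are at least $(s^{5/2}/k)^k$ such tuples. By the Markov and BK inequalities,
\[
\P(D_{u,s})\le\Bigl(\frac{k}{s^{5/2}}\Bigr)^kM_s^{k-1}\sum_{w\in\Lambda_n\cap(v+\Lambda_s)}\tau^n(w).
\]
Every $w$ in the last sum has $|w|\ge n-s$, and a given $w$ occurs for at most $|\Lambda_s|$ choices of $u$. So, with $a$ as in Lemma~\ref{lem:layer},
\begin{equation}\label{e:moment}
\sum_{u\in F_n}\P(D_{u,s})\le\Bigl(\frac{kM_s}{s^{5/2}}\Bigr)^ka^{-1}|\Lambda_s|^2\,\varphi(n).
\end{equation}
So far we have not used $n<R$. This assumption gives $g(j)\ge\varphi(j)/|\Lambda_j|>1/(2|\Lambda_j|)$ for $j\le n$, so we can take $a=1/(2|\Lambda_s|)$. With $k=6d+4$ and $M_s\preceq s^2$, the right-hand side of \eqref{e:moment} is at most
\[
Cs^{-k/2}s^{3d}\varphi(n)=Cs^{-2}\varphi(n).
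\]
Substitution into \eqref{e:union} completes the proof.
\end{proof}

\subsection{Avoiding the cluster: Proof of Lemma~\ref{lem:avoid}}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Let $\mathcal C$ be the cluster of the origin, which is almost surely finite. For a finite set $K$ of vertices, the event $A_u\cap\{\mathcal C=K\}$ depends only on bonds that touch $K$. It is therefore independent of the event that $v\conn x$ by a path avoiding $K$, and the two events together imply $G_{u,x}$. By the BK inequality, the second event has probability at least
\[
\tau(x-v)-\sum_{z\in K}\tau(z-v)\tau(x-z).
\]
We sum over $K$ and over $x\in v+X$, and use \eqref{e:X}, to get
\begin{equation}\label{e:subtract}
\sum_{x\in v+X}\P(G_{u,x})\ge c\,\chi\,\P(A_u)-\chi\sum_{z\in\Z^d}\tau(z-v)\,\P(A_u,\,0\conn z).
\end{equation}

To bound the last sum, fix an ordering of the thin paths from $0$ to $u$. On $A_u$, let $\Gamma$ be the first one that is open. The event $\{\Gamma=\gamma\}$ is the intersection of $\{\gamma\text{ is open}\}$ with a \emph{decreasing} event of the bonds outside $\gamma$, namely that every earlier path has a closed bond outside $\gamma$. If $\Gamma=\gamma$ and $0\conn z$, then some vertex $w$ of $\gamma$ is connected to $z$ using only bonds outside $\gamma$. This is an \emph{increasing} event of those bonds, so the Harris inequality gives
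\[
\P(\Gamma=\gamma,\,0\conn z)\le\P(\Gamma=\gamma)\sum_{w\in\gamma}\tau(z-w).
\]
The last sum in \eqref{e:subtract} is thus at most $\sum_\gamma\P(\Gamma=\gamma)\sum_{w\in\gamma}\bubble(v-w)$.

Every $w\in\Lambda_n$ has $|v-w|\ge\ell$. We group the vertices of $\gamma$ according to the $i\ge0$ for which $2^i\ell\le|v-w|<2^{i+1}\ell$. Since $\gamma$ is thin and $d-4\ge3$, \eqref{e:sums} gives
\[
\sum_{w\in\gamma}\bubble(v-w)\preceq\sum_{i\ge0}(2^{i+1}\ell)^{5/2}(2^i\ell)^{-3}\preceq\ell^{-1/2}.
\]
As $\sum_\gamma\P(\Gamma=\gamma)=\P(A_u)$, the lemma follows.
\end{proof}

\subsection{Joining the two connections: Proof of Lemma~\ref{lem:join}}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
For $u\in F_n$, let $\sigma_u$ be the path $u,u+Le_1,\dots,u+\ell Le_1=v$. None of its $\ell$ bonds lies inside $\Lambda_n$. Since $n-L<u_1\le n$, distinct points $u$ give vertex-disjoint paths. Let $E_u$ be the event that
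\begin{itemize}
\item $0\conn u$ inside $\Lambda_n$, and $\sigma_u$ is open;
\item $0\conn x$, and every open path from $0$ to $x$ uses a bond of $\sigma_u$.
\end{itemize}
Opening all the bonds of $\sigma_u$ turns a configuration in $G_{u,x}$ into a configuration in $E_u$. Hence $\P(E_u)\ge p^\ell\,\P(G_{u,x})$, and it suffices to show that the events $E_u\subset\{0\conn x\}$ are disjoint.

Suppose that $E_u$ and $E_{u'}$ both occur, with $u\ne u'$. Take an open path from $0$ to $x$, and let $y$ be its last vertex on $\sigma_u\cup\sigma_{u'}$. We may assume that $y\in\sigma_u$. Now travel from $0$ to $u$ inside $\Lambda_n$, then along $\sigma_u$ to $y$, and then along the rest of the path to $x$. This connects $0$ to $x$ without using a bond of $\sigma_{u'}$, which contradicts $E_{u'}$.
\end{proof}

The proof of Theorem~\ref{thm:2pt} is now complete.

\section{The one-arm probability: Proof of Theorem~\ref{thm:arm}}\label{sec:arm}

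For $n\ge1$, let $\theta_n(p)=\P_p(0\conn\{x:|x|\ge n\})$. On this event the origin is connected, inside $\Lambda_{n-1}$, to a point that shares a bond with a point of $\partial\Lambda_n$. Conditioning on the bonds inside $\Lambda_{n-1}$ gives
\[
p\,\theta_n(p)\le\P_p(0\conn\partial\Lambda_n)\le\theta_n(p),
\]
so it is enough to estimate $\theta_n$.

\begin{proof}[Proof of the upper bound]
Kozma and Nachmias \cite{KN11} proved that $\theta_n(p_c)\preceq n^{-2}$ when $d>6$ and \eqref{T} holds. For $p<p_c$ we apply \eqref{e:iterate} with $Y=\{x:|x|\ge n\}$. The maximum there is at most $\theta_{\lceil n/2\rceil}(p_c)\preceq n^{-2}$.
\end{proof}

For the lower bound we need the slab estimate beyond the sharp length.

\begin{lemma}\label{lem:alln}
For a sufficiently large constant $\ell$, the inequality \eqref{e:slab} holds for every $n\ge0$.
\end{lemma}

\begin{proof}
The assumption $n<R$ was used only to bound the right-hand side of \eqref{e:moment} by $Cs^{-2}\varphi(n)$. We obtain the same bound for all $n$ by letting $k$ grow with $s$.

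An open path from $0$ to $je_1$ visits $S_j$ before it leaves $\Lambda_j$, so $\varphi(j)\ge\tau(je_1)$. By Lemma~\ref{lem:r}, $g(j)\succeq j^{-2d}$ for $1\le j\le r$. Also,
\[
g(i+j)\ge p\,g(i)\,g(j).
\]
Indeed, by symmetry the maximisers $z,z'$ for $g(i),g(j)$ can be taken in $F_i,F_j$. One of $z+z'$ and $z+z'+Le_1$ then lies in $S_{i+j}$, and the Harris inequality applies.

Let $m=\lceil s/r\rceil$. Every $j\in[1,s]$ is a sum of at most $m$ positive integers not exceeding $\min\{r,s\}$, so we can take $a=(cs^{-2d})^m$ in \eqref{e:moment}. By \eqref{e:sums} and \eqref{e:X}, $M_s\preceq\min\{s^2,\chi\}\preceq\min\{s^2,r^2\}\preceq s^2/m$. We choose $k=(8d+4)m$, which is at most $s^{5/2}$ when $\ell\ge8d+4$. The right-hand side of \eqref{e:moment} is then at most
\[
(Cs^{-1/2})^{(8d+4)m}\,(Cs^{2d})^m\,|\Lambda_s|^2\,\varphi(n)\le(C's^{-2})^m\varphi(n),
\]
with $C'$ independent of $\ell$. If $\ell^2\ge C'$, this is at most $C's^{-2}\varphi(n)$ for all $s\ge\ell$.
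\end{proof}

\begin{proof}[Proof of the lower bound]
First let $p\in[p_c/2,p_c)$, and set $T(n)=\sum_{|x|>n}\tau(x)$. By \eqref{e:SL} and Lemma~\ref{lem:alln},
\[
T(n)\le\chi\,\varphi(n)\preceq T(n+r).
\]
Since $T(0)\succeq\chi$ by \eqref{e:X}, iteration gives $T(n)\succeq\chi e^{-Cn/r}$.

The number of points of $\mathcal C$ outside $\Lambda_n$ has mean $T(n)$. Its second moment is at most $\E|\mathcal C|^2\le\chi^3$, by the tree-graph inequality \cite{AN84}. The Cauchy--Schwarz inequality and \eqref{e:AN} now give
\[
\theta_n(p_c-\eps)\ge T(n)^2/\chi^3\succeq\eps\,e^{-C\eps^{1/2}n}\qquad(0<\eps\le p_c/2).
\]
Given $p\in[p_c/2,p_c]$, we apply this with $\eps=\max\{p_c-p,\;p_c/(2n^2)\}$. Then $\eps\succeq n^{-2}$ and $\eps^{1/2}n\le(p_c-p)^{1/2}n+1$. Since $\theta_n(p)\ge\theta_n(p_c-\eps)$, the lower bound follows.
\end{proof}

\end{document}
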